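\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\DeclareMathOperator{\rlct}{RLCT}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Singular Learning Theory for Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
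Choosing the rank of a noisy tensor is a singular model selection problem. The penalty in the logarithm of the marginal likelihood is therefore set by a real log canonical threshold, the learning coefficient, and not by the model dimension. For the canonical polyadic decomposition of tensors of order at least three, earlier work gave upper bounds on this invariant. We determine the learning coefficient and its order exactly when $k$ components are fitted to a generic tensor of any rank $r\le k$, for $k$ in an explicit range. Each redundant component costs half the shortest side length of the tensor. For large cubical formats of fixed order, the range extends to a constant fraction of the generic rank, and beyond it we determine the learning coefficient up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bayesian methods compare statistical models through their marginal likelihoods. For a regular model and $N$ observations, the logarithm of the marginal likelihood is the maximal log-likelihood minus half the model dimension times $\log N$, up to a bounded error \cite{Sch}. A model with more latent components than the data require is not regular. Watanabe \cite{Wat} proved that half the dimension must then be replaced by the \emph{learning coefficient}, which is determined by the singularities of the set of parameters that represent the true distribution. The \emph{singular BIC} (sBIC) of Drton and Plummer \cite{DP} turns these coefficients into a model selection criterion.

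Exact learning coefficients are known for reduced rank regression \cite{AW}, deep linear networks \cite{Aoy}, naive Bayes models with two classes \cite{RG} and Gaussian latent trees \cite{DLWZ}. More recent work treats factor analysis \cite{FA} and special singularities of polynomial neural networks \cite{Gra}. The analogue of low rank matrix factorization for multiway data is the \emph{canonical polyadic} (CP) decomposition \cite{KB}. Yoshida and Watanabe \cite{YW} bounded its learning coefficient from above for tensors of order three, leaving the exact value open. To our knowledge, no matching lower bound has been available. The difficulty is that a lower bound must account for every way of writing the true tensor as a sum of $k$ rank one terms, and such redundant decompositions have not been classified.

Fix an order $d\ge3$ and side lengths $2\le n=n_1\le n_2\le\dots\le n_d$. The CP model with $k$ components has parameters $a=(a_{hj})$, where $a_{hj}\in\R^{n_j}$, and mean
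\begin{equation}\label{eq:param}
 \Phi_k(a)=x_1+\dots+x_k,\qquad x_h=a_{h1}\otimes\dots\otimes a_{hd}.
\end{equation}
One observes independent copies of this tensor, with independent standard normal noise added to all entries. The variety of tensors of rank one has dimension
\[
 D=n_1+\dots+n_d-d+1.
\]
Let $\nu$ be the number of indices $j$ with $n_j=n$. We call an integer $k\ge1$ \emph{admissible} if
\[
 \text{(A)}\quad 3k-2\le n\qquad\text{or}\qquad\text{(B)}\quad 16d^3(k+n)\le n^{d-1}.
\]

\begin{theorem}\label{thm:intro}
Let $k$ be admissible and $0\le r\le k$. At a generic tensor of rank $r$, the learning coefficient of the CP model with $k$ components and its order are
\[
 \ell_{kr}=\frac{rD+(k-r)n}{2}\qquad\text{and}\qquad m_{kr}=1+(k-r)(\nu-1).
\]
\end{theorem}

Thus a redundant component costs $n/2$, where the ordinary BIC charges $D/2$. The theorem supplies all the numbers that the sBIC needs to choose among admissible ranks. Condition (A) covers low ranks in formats of moderate size, and (B) covers ranks far above the side lengths. In the cubical format $n\times\dots\times n$ the formula fails at $r=k$ once $k>n^d/D$, which is asymptotically the generic rank. For large $n$, condition (B) reaches this limit up to a factor of about $16d^2$. We do not obtain exact values for inadmissible $k$, and the admissible range is small when one side is very short. Proposition~\ref{prop:large} gives bounds in the remaining cases.

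Our argument has a parallel in the treatment of factor analysis by Drton, Gross, Kosta, Leykin, McCormack, Sullivant and Windisch \cite{FA}. They pass to a fiber ideal and separate scales from directions. Then they use a linear change of coordinates that depends on the parameter, such as the LQ-decomposition, to reach the same problem with fewer factors. We run a similar induction on the Jacobian of $\Phi_k$. One inequality for this Jacobian gives the lower bound for all $r$ and at all points of the fiber. For large $k$ the LQ-decomposition is replaced by a change of basis that solves an extremal problem.

Three further ideas have precedents. The threshold of a Jacobian ideal is used in \cite{GHS} to control pushforward measures. The extremal change of basis is modelled on the work of Kempf and Ness \cite{KN} and on Langton's semistable reduction \cite{Lan}. Sums of tangent spaces, and their derivatives, are classical tools for secant varieties that go back to Terracini.

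Section~\ref{sec:prelim} collects the calculation rules for thresholds and expresses the chain rule in terms of valuations. Section~\ref{sec:slt} sets up the learning problem for the CP model. Section~\ref{sec:main} proves the Jacobian inequality, an upper bound, and then Theorem~\ref{thm:intro}. Section~\ref{sec:special} treats cases outside the hypotheses of the theorem.

\section{Preliminaries on real log canonical thresholds}\label{sec:prelim}

\subsection{Thresholds of ideals}
Let $\cI=\langle f_1,\dots,f_s\rangle$ be a nonzero ideal of real polynomials, and let $a$ be a real zero of $\cI$. The integral of $(f_1^2+\dots+f_s^2)^{-z/2}$ over a small ball around $a$ continues meromorphically in $z$. The pair formed by its smallest pole and the order of that pole is $\rlct_a(\cI)$. We write $(\ell,m)\le(\ell',m')$ if $\ell<\ell'$, or if $\ell=\ell'$ and $m\ge m'$. The next two facts can be found in \cite{Lin,Wat}.

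\begin{fact}[Calculation rules]\label{fact:rules}
The pair $\rlct$ is invariant under analytic changes of coordinates and has the following properties.
\begin{enumerate}
\item If $\cI\subseteq\cJ$, then $\rlct_a(\cI)\le\rlct_a(\cJ)$.
\item The $s$-th power of an ideal generated by $c$ coordinates has $\rlct$ equal to $(c/s,1)$.
\item Consider ideals in disjoint sets of variables, with pairs $(\ell_1,m_1)$ and $(\ell_2,m_2)$. Their sum has the pair $(\ell_1+\ell_2,m_1+m_2-1)$. Their product has the pair $(\ell_1,m_1)$ if $\ell_1<\ell_2$, and $(\ell_1,m_1+m_2)$ if $\ell_1=\ell_2$.
\end{enumerate}
\end{fact}

Let $\pi$ be a birational morphism from a smooth variety to affine space, and let $E$ be a prime divisor on its source. The \emph{log discrepancy} $A(E)$ is one plus the order of the Jacobian determinant of $\pi$ along $E$.

\begin{fact}[Resolution]\label{fact:res}
Let $\pi$ be a log resolution of $\cI$ over $\R$. To each real point $z\in\pi^{-1}(a)$ assign the smallest ratio $A(E)/\ord_E(\cI)$ among the components $E$ of the zero set of $\pi^*\cI$ through $z$, together with the number of these components that attain it. Then $\rlct_a(\cI)$ is the least of the resulting pairs.
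\end{fact}

\subsection{Valuations and the chain rule}
A \emph{$t$-field} is a finitely generated extension $L$ of $\C(t)$ with a valuation $v\colon L^\times\to\Z$ that is trivial on $\C$ and has $v(t)=1$. We also require that the residue field $\bar L$ have the same transcendence degree over $\C$ as $L$ has over $\C(t)$. The valuation ring of $L$ is denoted by $O$, and a bar denotes reduction modulo $t$. The valuation of a vector is the least valuation of its entries. A vector is \emph{primitive} if its valuation is zero. By the \emph{exponents} of a matrix over $O$ we mean the valuations of the diagonal entries of its Smith normal form.

In any extension of valued fields, lifts of algebraically independent residues are algebraically independent. Hence every field between two $t$-fields is a $t$-field. Adjoining indeterminates $\Xi$ to a $t$-field, with $v(\sum c_\alpha\Xi^\alpha)=\min v(c_\alpha)$, gives another one, called a \emph{Gauss extension}.

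For $t$-fields $K\subseteq L$, \emph{coordinates} of $L/K$ are elements $u_1,\dots,u_s\in O$ that lift a transcendence basis of $\bar L/\bar K$. Then $K(u)$ is a Gauss extension of $K$, and $L$ is finite over $K(u)$.

\begin{lemma}\label{lem:der}
The $K$-derivations $\partial/\partial u_i$ of $L$ preserve $O$. Consequently they do not decrease valuations, and
\[
 \tau(f)=\sum_\alpha \frac{\partial^\alpha f}{\partial u^\alpha}\,\frac{w^\alpha}{\alpha!}
\]
defines a ring homomorphism $O\to O[[w_1,\dots,w_s]]$ that fixes $O\cap K$.
\end{lemma}

\begin{proof}
The derivations preserve the valuation ring of $K(u)$ and extend continuously to its completion $R$. The completion of $O$ is unramified over $R$, because $t$ is a uniformizer of both and the residue characteristic is zero. So it equals $R[\vartheta]$, where $\vartheta$ is a root of a polynomial $\psi\in R[X]$ and $\psi'(\vartheta)$ is a unit. Differentiating $\psi(\vartheta)=0$ shows that the extended derivations preserve $R[\vartheta]$. Extensions of derivations to algebraic field extensions are unique, so these agree with $\partial/\partial u_i$ on $L$.
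\end{proof}

Let $f$ be a tuple in $L$ that is algebraically independent over $K$. Define $J(f/K)$ to be the least valuation of a maximal minor of $\partial f/\partial u$. If the entries of $f$ lie in $O$, this is the length of the cokernel of that matrix.

\begin{lemma}[Chain rule]\label{lem:chain}
The number $J(f/K)$ depends neither on $u$ nor on the ambient $t$-field $L$. Moreover:
\begin{enumerate}
\item $J(f/K)\ge\sum_i v(f_i)$.
\item $J(f,f'/K)=J(f/K)+J(f'/K(f))$ if $(f,f')$ is algebraically independent over $K$.
\item If $\psi$ is a birational self-map of affine space over $K$, then $J(\psi(f)/K)$ is $J(f/K)$ plus the valuation of the Jacobian determinant of $\psi$ at $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:der}, the Jacobian matrix between two systems of coordinates is invertible over $O$. The same lemma gives (1). Coordinates of $K(f)/K$ followed by coordinates of $L/K(f)$ are coordinates of $L/K$, and the derivatives with respect to the second group vanish on $K(f)$. This proves independence of $L$. For $L=K(f,f')$ it makes the Jacobian matrix of $(f,f')$ block triangular, which gives (2). Part (3) is the usual chain rule.
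\end{proof}

\begin{lemma}\label{lem:div}
Let $E$ be a prime divisor over a complex affine space with coordinate functions $f$. Then $\ord_E$ extends to a valuation that makes $\C(t,f)$ a $t$-field with $J(f/\C(t))=A(E)$.
\end{lemma}

\begin{proof}
Take local coordinates $\sigma,u_2,\dots,u_s$ at a general point of $E=\{\sigma=0\}$. Adjoin an indeterminate $u_1$, extend $\ord_E$ by the rule used for Gauss extensions, and put $t=\sigma/u_1$. The result is a $t$-field with coordinates $u_1,\dots,u_s$ over $\C(t)$. The Jacobian determinant of $f$ with respect to $(\sigma,u_2,\dots,u_s)$ has valuation $A(E)-1$, and $\partial\sigma/\partial u_1=t$.
\end{proof}

\section{Singular learning theory for tensor decomposition}\label{sec:slt}

\subsection{Marginal likelihood and learning coefficients}
Let $X_k$ be the affine space of the parameters in \eqref{eq:param}, and let $T_0\in\Phi_k(X_k(\R))$ be the true mean. The Kullback--Leibler divergence at the parameter $a$ is $\frac12\|\Phi_k(a)-T_0\|^2$. The entries of $\Phi_k(a)-T_0$ generate the \emph{fiber ideal}, which we write as $\cI=\langle\Phi_k(a)-T_0\rangle$.

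\begin{defn}
The \emph{learning coefficient} $\ell_k(T_0)$ and its \emph{order} $m_k(T_0)$ are given by
\[
 \bigl(2\ell_k(T_0),m_k(T_0)\bigr)=\min\{\rlct_a(\cI):a\in X_k(\R),\ \Phi_k(a)=T_0\}.
\]
\end{defn}

Take a smooth positive prior density on a closed ball that contains a minimizer in its interior. By \cite[Chapter 6]{Wat}, the ratio $Z_N$ of the marginal likelihood of $N$ observations to their likelihood at $T_0$ satisfies
\[
 -\log Z_N=\ell_k(T_0)\log N-(m_k(T_0)-1)\log\log N+O_p(1).
\]
A statement holds for \emph{generic $T_0$ of rank $r$} if it holds for $T_0=\Phi_r(y)$ whenever $y$ is a real point of some nonempty Zariski open subset of $X_r$. The generic values $\ell_{kr}$ and $m_{kr}$ are the input of the sBIC. In the setting of Theorem~\ref{thm:intro}, we will see that $(y,0)$ is a minimizer.

\subsection{Tangent spaces}\label{sub:tangent}
From here to the end of Section~\ref{sub:induction} we work in the cubical format. Put
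\[
 D_0=d(n-1)+1,\qquad \beta=\frac{D_0-n}{n}=\frac{(d-1)(n-1)}{n}.
\]
For a $t$-field $L$, let $V=(L^n)^{\otimes d}$ and $V_O=(O^n)^{\otimes d}$. We call the $d$ tensor factors \emph{modes}, and read their indices modulo $d$. For a subspace $U\subseteq V$, the module $U_O=U\cap V_O$ is a direct summand of $V_O$, and $\bar U$ is its reduction. A tuple $g=(g_1,\dots,g_d)\in GL_n(L)^d$ acts on $V$ and on its exterior powers. We set $\det g=\prod_j\det g_j$ and $|g|=v(\det g)$.

Let $p=(p_1,\dots,p_d)$ be a tuple of nonzero vectors in $L^n$. The tangent space to the rank one tensors at $p_1\otimes\dots\otimes p_d$ is
\[
 \T(p)=\sum_{j=1}^d p_1\otimes\dots\otimes p_{j-1}\otimes L^n\otimes p_{j+1}\otimes\dots\otimes p_d,
\]
and it has dimension $D_0$. Let $\omega_0$ be the exterior product of the $D_0$ standard basis tensors with at most one index different from $1$. Choose $P\in GL_n(L)^d$ such that $P_j$ has first column $p_j$, and put
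\[
 \omega(p)=(\det P)^{-1}P\omega_0\in\textstyle\bigwedge^{D_0}V.
\]
A tuple $Q$ of matrices fixing the first basis vector multiplies $\omega_0$ by $\det Q$. Hence $\omega(p)$ does not depend on $P$. It spans $\bigwedge^{D_0}\T(p)$, it is primitive when all $p_j$ are, and
\begin{equation}\label{eq:cov}
 \omega(gp)=(\det g)^{-1}g\,\omega(p).
\end{equation}
In particular, $\omega$ is homogeneous of degree $D_0-n=\beta n$ in each $p_j$.

For $k$ components $a_h=(a_{h1},\dots,a_{hd})$, put
\[
 \Omega(a)=\omega(a_1)\wedge\dots\wedge\omega(a_k).
\]
This is a normalized vector of maximal minors of the Jacobian of $\Phi_k$. Let $\Delta(p,U)$ be the valuation of the image of $\omega(p)$ in $\bigwedge^{D_0}(V/U)$, measured in a basis of $V_O/U_O$. Write $a'=(a_1,\dots,a_{k-1})$. If $\Omega(a')\ne0$, then
\begin{equation}\label{eq:step}
 v(\Omega(a))=v(\Omega(a'))+\Delta(a_k,U),\qquad U=\T(a_1)+\dots+\T(a_{k-1}).
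\end{equation}

\subsection{Changes of basis that depend on the parameter}
We call $g\in GL_n(L)^d$ \emph{integral} if all its entries lie in $O$. The next lemma bounds the cost of applying such a $g$, even when it is a function of $a$.

\begin{lemma}\label{lem:basis}
Let $a\in(O^n)^{dk}$ be algebraically independent over a $t$-field $K$, let $L=K(a)$, and let $g$ be integral. In the Gauss extension of $L$ by the entries of $n\times n$ matrices $\Xi_1,\dots,\Xi_d$, put $b_{hj}=\Xi_jg_ja_{hj}$. Then $b$ is algebraically independent over $K$, and
\[
 J(b/K)\le J(a/K)+(k+n)|g|.
\]
\end{lemma}

\begin{proof}
Put $G_j=\Xi_jg_j$. The map $\Xi\mapsto G$ is linear over $L$ with determinant $(\det g)^n$, so $J(G/L)=n|g|$. The birational map $(a,G)\mapsto(b,G)$ has Jacobian determinant $(\det G)^k$. Lemma~\ref{lem:chain} gives
\[
 J(b/K)\le J(b,G/K)=J(a,G/K)+k|g|=J(a/K)+(k+n)|g|.\qedhere
\]
\end{proof}

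\section{Learning coefficients for tensor decomposition}\label{sec:main}

The lower bound rests on the following inequality. For a tuple $a$ of nonzero vectors, let $\hat a$ be the tuple of primitive vectors $t^{-v(a_{hj})}a_{hj}$.

\begin{theorem}\label{thm:jac}
Let $k$ be admissible, let $K\subseteq L$ be $t$-fields, and let $a\in(O^n)^{dk}$ be algebraically independent over $K$. Then $\Omega(a)\neq0$ and
\[
 v(\Omega(a))\le\beta J(a/K).
\]
If equality holds, then $J(\hat a/K)=v(\Omega(\hat a))=0$.
\end{theorem}

We add one component at a time, using \eqref{eq:step}. In Sections~\ref{sub:LQ} and~\ref{sub:spread}, $K\subseteq L$ are $t$-fields and $p$ is a tuple of $d$ primitive vectors whose entries are algebraically independent over $K$.

\subsection{Low ranks}\label{sub:LQ}
Under (A) it suffices to use the distance from each new vector to the span of the earlier ones. These distances are the diagonal entries of an LQ-decomposition.

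\begin{lemma}\label{lem:LQ}
Let $k\ge2$ satisfy \textup{(A)}. Let $A_1,\dots,A_d\subseteq L^n$ be subspaces of dimension $k-1$ defined over $K$, and suppose that
\[
 U\subseteq\sum_j A_1\otimes\dots\otimes A_{j-1}\otimes L^n\otimes A_{j+1}\otimes\dots\otimes A_d.
\]
Then $\Delta(p,U)\le\beta J(p/K)$, with strict inequality unless $J(p/K)=0$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the valuation of the image of $p_j$ in $O^n/(A_j\cap O^n)$, and put $R=\sum_j\rho_j$. In a suitable basis of $O^n$ defined over $K$, the vector $p_j$ has $n-k+1$ coordinates divisible by $t^{\rho_j}$. Thus $J(p/K)\ge(n-k+1)R$.

Choose a basis $\epsilon_{j0},\dots,\epsilon_{j,n-1}$ of $O^n$ that contains a basis of $A_j\cap O^n$ and satisfies
\[
 p_j=\epsilon_{j0}+t^{\rho_j}\epsilon_{j1},\qquad \epsilon_{j0}\in A_j,\quad\epsilon_{j1}\notin A_j.
\]
For $\rho_j>0$ this comes from splitting $p_j$ along any complement. For $\rho_j=0$ any primitive $\epsilon_{j0}\in A_j$ will do. The coefficient of a basis tensor with at least two factors outside the $A_j$ vanishes on $U$. So we may bound $\Delta(p,U)$ by evaluating $D_0$ such coefficients on a basis of $\T(p)_O$. We use the basis consisting of $x=p_1\otimes\dots\otimes p_d$ and the tensors $x_{ji}$, $i\ge1$, obtained by replacing $p_j$ with $\epsilon_{ji}$.

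For $x_{ji}$ with $i\ge2$, take the coefficient with index $i$ in mode $j$, index $1$ in mode $j+1$, and index $0$ elsewhere. If $\epsilon_{ji}\in A_j$, put the index $1$ in mode $j+2$ as well. For $x,x_{11},\dots,x_{d1}$, take the $d+1$ coefficients whose indices lie in $\{0,1\}$ and include at most one $0$.

The resulting matrix is block diagonal. Its $1\times1$ blocks contribute $(n-k)R+2(k-2)R$ to the valuation of the determinant. From the rows of the last block take out the factors $t^R$ and $t^{R-\rho_j}$, and from $d$ of its columns the factors $t^{-\rho_j}$. What remains is a matrix of ones with $d$ zeros on the diagonal, which has determinant $\pm1$. So this block contributes $(d-1)R$, and
\[
 \Delta(p,U)\le(n+k+d-5)R.
\]
It remains to check that $n+k+d-5<\beta(n-k+1)$. For $d=3$ this says $k(3n-2)<n^2+2n-2$, which follows from (A). Raising $d$ by one adds $1$ to the left side and $(n-1)(n-k+1)/n>1$ to the right side.
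\end{proof}

\subsection{Spread subspaces}\label{sub:spread}
For large $k$ the bound of Lemma~\ref{lem:LQ} cannot hold for all $U$ of dimension $(k-1)D_0$. For example, every tangent space meets a slice $\epsilon\otimes L^n\otimes\dots\otimes L^n$ nontrivially. We therefore restrict how much of $U$ may lie in a few slices. For subspaces or direct summands $A_j$ of the modes, let $\cF(A)$ be the sum over $j$ of the spaces of tensors whose $j$-th factor lies in $A_j$.

\begin{defn}
A subspace $U\subseteq V$ is \emph{$\kappa$-spread} if
\[
 \dim\bigl(\bar U\cap\cF(A)\bigr)\le\kappa\sum_j\dim A_j
\]
for all subspaces $A_1,\dots,A_d\subseteq\bar L^n$.
\end{defn}

This property is invariant under $GL_n(O)^d$. It also persists in Gauss extensions, since a violation over $\bar L(\Xi)$ specializes to one over the infinite field $\bar L$.

\begin{lemma}\label{lem:spread}
Let $U$ be defined over $K$ and $\kappa$-spread, where $1\le\kappa\le n^{d-1}/(16d^2)$. Then $\Delta(p,U)\le\beta J(p/K)$, with strict inequality unless $J(p/K)=0$.
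\end{lemma}

\begin{proof}
If a tangent vector is close to $U$, then so are its derivatives. We will see that these derivatives fill a large part of a few slices. Put $\varepsilon=d\kappa/n^{d-1}\le1/(16d)$.

\smallskip\noindent\emph{Step 1: bases.}
Complete $p_j$ to a basis $p_j,z_{j1},\dots,z_{j,n-1}$ of $O^n$. Writing $1$ for each $p_j$ identifies $V_O$ with the graded algebra
\[
 \cA=O[z_{ji}]\big/\langle z_{ji}z_{ji'}:\text{all }j,i,i'\rangle.
\]
Then $\T(p)_O=\cA_{\le1}$ and $\cA_{\le d-1}=\cF(Op_1,\dots,Op_d)$. For $\theta\in\cA_{\le1}$, let $\theta^+$ be its component in $\cA_1$.

Apply the map $\tau$ of Lemma~\ref{lem:der} to vectors and tensors entrywise in the \emph{standard} basis, and regard the results as elements of $\cA[[w]]$. Let $\zeta(w)$ be the component in $\cA_1$ of the linear term of $\sum_j\tau(p_j)$. The map $\zeta$ is $\partial p/\partial u$ followed by a surjection onto $\cA_1$. Hence its image $B$ has colength at most $J(p/K)$.

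Perform Gaussian elimination on generators of $B$, always pivoting at an entry of least valuation. This gives an ordering of the variables and a basis $t^{e(z)}\eta_z$ of $B$, indexed by the variables $z$, in which $\eta_z$ is $z$ plus an $O$-combination of smaller variables. Order monomials first by degree and then lexicographically. Put
\[
 W_j=\frac1n\sum_{i=1}^{n-1}e(z_{ji}),\qquad W_S=\sum_{j\in S}W_j,\qquad W=\sum_{j=1}^dW_j\le\frac{J(p/K)}n.
\]
Extend $e$ additively to monomials. Its average over the $n^{|S|}$ nonzero monomials in a set $S$ of modes is $W_S$.

The number $\Delta(p,U)$ is the sum of the exponents of the map $\cA_{\le1}\to V_O/U_O$, where we allow the exponent $\infty$. In a basis of $\cA_{\le 1}$ adapted to the Smith normal form, a vector with exponent $\mu$ lies in $U_O+t^\mu V_O$. This remains true after subtracting multiples of basis vectors whose exponents are at least $\mu$. So we may assume that the reductions of the basis vectors have distinct leading monomials. Label the vectors and their exponents by these monomials, as $\theta_1,\mu_1$ and $\theta_z,\mu_z$. Then
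\[
 \Delta(p,U)=\mu_1+\sum_z\mu_z.
\]

\smallskip\noindent\emph{Step 2: derivatives.}
Let $\theta\in\cA_{\le1}\cap(U_O+t^\mu V_O)$ with $\mu$ finite. Since $U_O$ has a basis over $O\cap K$, all coefficients of $\tau(\theta)$ lie in $U_O+t^\mu V_O$. Write
\[
 \theta=\sum_jp_1\otimes\dots\otimes\dot p_j\otimes\dots\otimes p_d,\qquad \dot p_j\in O^n,
\]
and apply $\tau$ to each factor. We find that the part of $\tau(\theta)$ of degree $s$ in $w$ has coefficients in $\cA_{\le s+1}$, and that its component in $\cA_{s+1}$ is $\theta^+\zeta(w)^s/s!$. Polarizing, we obtain for each monomial $\gamma$ of degree $s$ an element
\begin{equation}\label{eq:derived}
 f(\theta,\gamma)\in U_O+t^\mu V_O\quad\text{with}\quad
 f(\theta,\gamma)\equiv t^{e(\gamma)}\theta^+\prod_{z\mid\gamma}\eta_z\pmod{\cA_{\le s}}.
\end{equation}
For $\theta=1$, the same argument applied to $\tau(1)=\prod_j\tau(p_j)$ gives elements
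\begin{equation}\label{eq:derived1}
 f(\gamma)\in U_O+t^\mu V_O\quad\text{with}\quad
 f(\gamma)\equiv t^{e(\gamma)}\prod_{z\mid\gamma}\eta_z\pmod{\cA_{\le s-1}}.
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
Suppose that $\rho$ elements of $\cF(A)\cap(U_O+t^\mu V_O)$ have a $\rho\times\rho$ minor of valuation $\rho C$, where the $A_j$ are direct summands of $O^n$. Put $\kappa'=\kappa\sum_j\operatorname{rank}A_j$. We claim that
\begin{equation}\label{eq:count}
 (1-\kappa'/\rho)\,\mu\le C.
\end{equation}
Indeed, their span has a basis $t^{\sigma_i}f_i$ with independent reductions $\bar f_i$ and $\sum_i\sigma_i\le\rho C$. If $\sigma_i<\mu$, then $\bar f_i\in\bar U\cap\cF(\bar A)$. This happens for at most $\kappa'$ indices, which proves the claim.

We apply \eqref{eq:count} to families of elements from Step 2, and take the minor at the leading monomials of the products in \eqref{eq:derived} or \eqref{eq:derived1}. In each family these monomials are nonzero and distinct. The minor is block triangular with respect to degree. After the powers of $t$ are removed, its diagonal blocks are triangular modulo $t$ with nonzero diagonal. So its valuation is the sum of the exponents of the removed powers.

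Let $z$ be a variable of mode $j$. Take the $n^{d-1}$ elements $f(\theta_z,\gamma)$ with $\gamma$ in the other modes. They lie in $\cA_{\le d-1}+\theta_z^+\cA$, which is contained in some $\cF(A)$ with all ranks at most two. Thus
\begin{equation}\label{eq:top}
 (1-2\varepsilon)\mu_z\le W-W_j.
\end{equation}
Next let $S$ be a set of at most $d-2$ modes, not containing $j$. Suppose that at least $\delta$ variables $z'$ of mode $j$ have $\mu_{z'}\ge\mu_z$. Take the elements $f(\theta_{z'},\gamma)$ for $\delta$ such variables and all $\gamma$ in the modes $S$. They lie in $\cA_{\le d-1}$, and so
\begin{equation}\label{eq:bulk}
 \bigl(1-\varepsilon n^{d-1-|S|}/\delta\bigr)\mu_z\le W_S.
\end{equation}

To bound $\mu_1$, scale $\theta_1$ so that $\theta_1=1+\theta_1^+$, and put $c=v(\theta_1^+)$. Then $1\in U_O+t^{\min(c,\mu_1)}V_O$. The elements \eqref{eq:derived1} with $\gamma$ in $d-1$ fixed modes give $(1-\varepsilon)\min(c,\mu_1)\le W$. If $c<\mu_1$, repeat the proof of \eqref{eq:top} for $\theta_1$, omitting the mode of the leading variable of $t^{-c}\theta_1^+$ modulo $t$. This gives $(1-2\varepsilon)\mu_1\le c+W$. In either case
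\begin{equation}\label{eq:radial}
 (1-3\varepsilon)\mu_1\le2W.
\end{equation}

\smallskip\noindent\emph{Step 4: summation.}
Let $n\ge4$ and $\delta=\lceil n/4\rceil$. In mode $j$, bound the $\delta-1$ largest exponents by \eqref{eq:top}. Bound the other $n-\delta$ by \eqref{eq:bulk}, with $S$ the complement of $\{j,j+1\}$. Since $n-\delta-2\ge(n-1)/4$, adding \eqref{eq:radial} yields
\[
 (1-4\varepsilon)\Delta(p,U)\le\bigl((n-1)(d-1)-(n-\delta)+2\bigr)W\le(n-1)\bigl(d-\tfrac54\bigr)W.
\]
Note that $d-\frac54<(d-1)(1-\frac1{4d})\le(d-1)(1-4\varepsilon)$.

For $n\in\{2,3\}$ the hypothesis on $\kappa$ forces $d\ge5$. Use \eqref{eq:bulk} with $\delta=1$ and $S$ the complement of $\{j,\dots,j+3\}$. This yields
\[
 (1-n^3\varepsilon)\Delta(p,U)\le\bigl((n-1)(d-4)+2\bigr)W.
\]
Here $n^3\varepsilon(n-1)(d-1)<n^3(n-1)/16<3(n-1)-2$.

In all cases $\Delta(p,U)\le\beta'nW$ for a constant $\beta'<\beta$. As $nW\le J(p/K)$, the lemma follows.
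\end{proof}

\subsection{Induction on the number of components}\label{sub:induction}
If the tangent spaces of the first $k-1$ components do not have a spread sum, then contracting a few directions makes their Jacobian much smaller at little cost. The induction hypothesis limits how long this can go on.

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
Multiplying one vector $a_{hj}$ by $t$ raises $J(a/K)$ by $n$ and $v(\Omega(a))$ by $\beta n$. So the statement for $a$ is equivalent to the statement for $\hat a$. For $k=1$ it holds because $\omega(\hat a_1)$ is primitive. Let $k\ge2$. Then $k-1$ is admissible, so the theorem holds for $a'=(a_1,\dots,a_{k-1})$. Let $U$ be as in \eqref{eq:step}, and put $\kappa=d(k+n)$.

\smallskip\noindent\emph{Case 1: \textup{(A)} holds, or \textup{(B)} holds and $U$ is $\kappa$-spread.}
Assume that $a=\hat a$. Apply Lemma~\ref{lem:LQ} or Lemma~\ref{lem:spread} over the field $K(a')$, taking $A_j$ in the former to be the span of $a_{1j},\dots,a_{k-1,j}$. Then
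\[
 v(\Omega(a))=v(\Omega(a'))+\Delta(a_k,U)\le\beta J(a'/K)+\beta J(a_k/K(a'))=\beta J(a/K).
\]
Equality forces both $J(a'/K)$ and $J(a_k/K(a'))$ to vanish.

\smallskip\noindent\emph{Case 2: \textup{(B)} holds and $U$ is not $\kappa$-spread.}
We may take $L=K(a)$, returning to Case 1 if $U$ is $\kappa$-spread over this field. For integral $g$ consider the integer
\[
 F(g)=v(g\Omega(a'))-\kappa|g|.
\]
Let $b$ be as in Lemma~\ref{lem:basis}, and let $b'$ consist of its first $k-1$ components. By \eqref{eq:cov} and the induction hypothesis,
\[
 v(g\Omega(a'))-(k-1)|g|=v(\Omega(b'))\le\beta J(b'/K)\le\beta J(a/K)+\beta(k+n)|g|.
\]
Since $\kappa\ge k+\beta(k+n)$, the function $F$ is bounded above. Choose $g$ that maximizes it.

We claim that $gU$ is $\kappa$-spread. Given subspaces $A_j\subseteq\bar L^n$, lift them to direct summands of $O^n$. Let $g_j'$ act as $t$ on the lift and as the identity on a complement. Then $g'$ maps every element of $V_O$ whose reduction lies in $\cF(A)$ into $tV_O$. Therefore
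\[
 0\ge F(g'g)-F(g)\ge\dim\bigl(\overline{gU}\cap\cF(A)\bigr)-\kappa\sum_j\dim A_j,
\]
as claimed. In particular, the identity is not a maximizer, so that
\[
 v(g\Omega(a'))>v(\Omega(a'))+\kappa|g|.
\]

The tangent spaces of $b'$ span $\Xi gU$, which is $\kappa$-spread. Hence Case 1 applies to $b$. It follows that $\Omega(b)\ne0$, and so $\Omega(a)\ne0$. Since $g$ induces an $O$-linear map $V_O/U_O\to V_O/(gU)_O$, we also have
\[
 v(g\Omega(a))-v(g\Omega(a'))\ge v(\Omega(a))-v(\Omega(a')).
\]
Combining these inequalities with \eqref{eq:cov} and Lemma~\ref{lem:basis} gives
\[
 v(\Omega(a))+(\kappa-k)|g|<v(\Omega(b))\le\beta J(b/K)\le\beta J(a/K)+\beta(k+n)|g|.
\]
Thus $v(\Omega(a))<\beta J(a/K)$.
\end{proof}

\subsection{A general upper bound}\label{sub:upper}
We return to arbitrary side lengths. Let $D_r$, for $r\ge1$, be the generic rank of the Jacobian of $\Phi_r$. To include the case $r=0$ we write $D(r)=D_r$ and $D(0)=0$. The next statement is known in much larger ranges \cite{Lic,AOP}. We record it as a by-product.

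\begin{cor}\label{cor:dim}
If $r$ is admissible, then $D(r)=rD$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:jac}, the tangent spaces at $r$ general points of the cubical format are independent. In particular, for each $j$, the $r$ tensors $\bigotimes_{l\ne j}a_{hl}$ are independent. Pad all vectors with zeros. Each additional basis vector of mode $j$ then contributes $r$ independent tangent vectors, and different basis vectors contribute to disjoint sets of entries.
\end{proof}

The upper bound comes from treating true and redundant components separately, as Yoshida and Watanabe do in \cite{YW}. For a subset $H\subseteq\{1,\dots,k\}$ with $r$ elements, put
\[
 \cJ_H=\Bigl\langle\sum_{h\in H}x_h-T_0\Bigr\rangle+\sum_{h\notin H}\langle x_h\rangle.
\]

\begin{lemma}\label{lem:upper}
Let $k\ge1$ be arbitrary, and let $T_0=\Phi_r(y)$ be generic of rank $r\le k$. The least value of $\rlct_a(\cJ_H)$ over the real zeros of $\cJ_H$ is
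\[
 \bigl(D(r)+(k-r)n,\ 1+(k-r)(\nu-1)\bigr).
\]
This pair is an upper bound for $\rlct_{(y,0)}(\cI)$.
\end{lemma}

\begin{proof}
The points where the Jacobian of $\Phi_r$ has rank less than $D(r)$ have an image of dimension less than $D(r)$. We choose $T_0$ outside its closure. Near each of its zeros, the first summand of $\cJ_H$ is then generated by $D(r)$ coordinates. The ideal $\langle x_h\rangle$ is the product of the ideals $\langle a_{hj}\rangle$. By Fact~\ref{fact:rules}, its least $\rlct$ is $(n,\nu)$, attained at $a_h=0$. The sum rule gives the first assertion. The second follows from $\cI\subseteq\cJ_{\{1,\dots,r\}}$.
\end{proof}

\subsection{The formula for the learning coefficient}\label{sub:formula}
For the lower bound we let the true parameter vary. Substituting $\Phi_r(y)$ for $T_0$ turns $\cI$ and $\cJ_H$ into ideals on $X_k\times X_r$.

\begin{prop}\label{prop:div}
Let $k$ be admissible and $0\le r\le k$. Let $E$ be a prime divisor over the complex space $X_k\times X_r$ that dominates $X_r$, and suppose that $q=\ord_E(\cI)>0$. Then
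\[
 A(E)\ge\bigl(rD+(k-r)n\bigr)q.
\]
If equality holds, then $\ord_E\langle x_h\rangle<q$ for at most $r$ indices $h$.
\end{prop}

\begin{proof}
Let $K=\C(t)$, and let $L=K(a,y)$ be the $t$-field from Lemma~\ref{lem:div}. Then $\Phi_k(a)\equiv\Phi_r(y)$ modulo $t^q$, and
\[
 A(E)=J(a/K)+J(y/K(a)).
\]
Differentiate the congruence with respect to coordinates $u'$ of $L/K(a)$. It follows that the Jacobian of $\Phi_r$ at $y$ annihilates the columns of $\partial y/\partial u'$ modulo $t^q$. Because $E$ dominates $X_r$, this Jacobian has a unit minor of size $D(r)$. So the cokernel of $\partial y/\partial u'$ maps onto $(O/t^q)^{D(r)}$, and
\begin{equation}\label{eq:first}
 J(y/K(a))\ge D(r)q.
\end{equation}
By Corollary~\ref{cor:dim}, it remains to show that $J(a/K)\ge(k-r)nq$.

Make a general complex linear change of basis in each mode, and truncate all vectors to their first $n$ entries. Denote the results by $\tilde a$ and $\tilde y$, and write $\tilde a_{hj}=t^{s_{hj}}p_{hj}$ with $p_{hj}$ primitive. The choice of bases ensures that $s_{hj}=v(a_{hj})$. Hence $s_h=\sum_js_{hj}$ equals $\ord_E\langle x_h\rangle$.

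Let $u$ be coordinates of $L/K$, and put $M=\partial\Phi_k(\tilde a)/\partial u$. Modulo $t^q$, this matrix agrees with $\partial\Phi_r(\tilde y)/\partial u$, which has rank at most $rD_0$. Therefore at most $rD_0$ exponents of $M$ are less than $q$.

On the other hand, $M=M_1M_2M_3$ with the following factors. The $kD_0$ columns of $M_1$ are bases of the modules $\T(p_h)_O$. The matrix $M_2$ is diagonal, with each $t^{s_h}$ repeated $D_0$ times. The matrix $M_3$ is $\partial p/\partial u$ followed by the differentials of the maps $p_h\mapsto p_{h1}\otimes\dots\otimes p_{hd}$, which are surjections onto the $\T(p_h)_O$. So the cokernel of $M_3$ has length at most $J(p/K)$. Taking minors of size $kD_0$ and using Theorem~\ref{thm:jac}, we obtain
\begin{equation}\label{eq:second}
\begin{split}
 (k-r)D_0q&\le v(\Omega(p))+D_0\sum_hs_h+J(p/K)\\
 &\le\frac{D_0}n\Bigl(J(p/K)+n\sum_hs_h\Bigr)
 =\frac{D_0}nJ(\tilde a/K)\le\frac{D_0}nJ(a/K).
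\end{split}
\end{equation}
This proves the inequality.

If equality holds, then $v(\Omega(p))=J(p/K)=0$ by Theorem~\ref{thm:jac}. So $M_1$ is split injective and $M_3$ is surjective. The finite exponents of $M$ are then the $s_h$, each repeated $D_0$ times. Hence $s_h<q$ for at most $r$ indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Put $c=rD+(k-r)n$. Take a common log resolution of $\cI$ and all $\cJ_H$ on $X_k\times X_r$, defined over $\R$. By generic smoothness, its fiber over a generic real $y$ is a log resolution of the corresponding ideals on $X_k$. Only divisors that dominate $X_r$ meet this fiber, and restriction preserves their orders and log discrepancies. Since $D(r-1)<D(r)$ for $r\ge1$, we may also assume that $T_0=\Phi_r(y)$ has rank exactly $r$.

Let $a$ be any real point with $\Phi_k(a)=T_0$. By Fact~\ref{fact:res} and Proposition~\ref{prop:div}, the first entry of $\rlct_a(\cI)$ is at least $c$.

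Suppose that $\rlct_a(\cI)=(c,m)$. Then $m$ divisors with $A(E)=c\ord_E(\cI)$ pass through one real point above $a$. Let $H=\{h:x_h(a)\ne0\}$. This set has at least $r$ elements, and $\ord_E\langle x_h\rangle=0$ for $h\in H$ and each of these divisors. By the equality case of Proposition~\ref{prop:div}, $H$ has exactly $r$ elements, and $\ord_E\langle x_h\rangle\ge\ord_E(\cI)$ for $h\notin H$. Hence $\ord_E(\cJ_H)=\ord_E(\cI)$ for all $m$ divisors. Fact~\ref{fact:res} gives $\rlct_a(\cJ_H)\le(c,m)$, so $m\le1+(k-r)(\nu-1)$ by Lemma~\ref{lem:upper}.

We have shown that $\rlct_a(\cI)\ge(c,1+(k-r)(\nu-1))$ on the whole fiber. Lemma~\ref{lem:upper} gives the reverse inequality at $a=(y,0)$.
\end{proof}

\section{Singularities outside the range of the formula}\label{sec:special}

\subsection{Special tensors and small formats}
Two examples show that genericity cannot be dropped, and that some condition on the format is needed even when the formula respects the dimension of the tensor space.

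\begin{example}
Let $\epsilon_1,\epsilon_2$ denote the first two basis vectors of each mode. The tensor
\[
 T_0=\epsilon_1^{\otimes(d-2)}\otimes(\epsilon_1\otimes\epsilon_1+\epsilon_2\otimes\epsilon_2)
\]
has rank two. Its fiber under $\Phi_2$ contains a real manifold of dimension $2d$. Four parameters come from factoring the $2\times2$ identity matrix, and $2(d-2)$ from rescaling the remaining vectors. This manifold has codimension $2D-2$. By Fact~\ref{fact:rules}, $\ell_2(T_0)\le D-1$, whereas $\ell_{22}=D$ for $n\ge4$.
\end{example}

\begin{example}
Take the format $2\times2\times2$, with $k=2$ and $T_0=(1,0)^{\otimes3}$. Every tensor of rank one is equivalent to $T_0$ under changes of basis. Near $x_1=x_2=T_0/2$ write $x_h=c_h\bigotimes_j(1,\alpha_{hj})$. Four generators of $\cI$ are $c_1+c_2-1$ and $c_1\alpha_{1j}+c_2\alpha_{2j}$ for $j=1,2,3$. They can replace $c_1$ and the $\alpha_{1j}$ as coordinates. Modulo these, the other generators lie in $\langle\alpha_{21},\alpha_{22},\alpha_{23}\rangle^2$. Hence $2\ell_{21}\le4+\frac32$, which is less than the value $6$ given by the formula. Here it is cheaper to merge the redundant component with the true one than to switch it off.
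\end{example}

\subsection{Large ranks}
The Jacobian inequality also gives information when $k$ is not admissible.

\begin{prop}\label{prop:large}
Let $k_0$ be admissible, let $k\ge k_0$, and let $0\le r\le k$. For $T_0=\Phi_r(y)$ with $y$ generic,
\[
 \frac{k_0n}2\le\ell_k(T_0)\le n_1\cdots n_d.
\]
\end{prop}

\begin{proof}
Let $E$ and $q$ be as in Proposition~\ref{prop:div}. Inequality \eqref{eq:first} does not use admissibility. For $r\ge k_0$ it gives $A(E)\ge k_0Dq$. For $r<k_0$, run the proof of \eqref{eq:second} on the first $k_0$ components, over the base field $K=\C(t,a_{k_0+1},\dots,a_k)$. The other components are constant for the derivations of $L/K$. This gives $J(a/\C(t))\ge(k_0-r)nq$. In both cases $A(E)\ge k_0nq$, and the lower bound follows as in the proof of Theorem~\ref{thm:intro}.

If $k-r<n_2\cdots n_d$, the upper bound follows from Lemma~\ref{lem:upper}. Otherwise set $a_{h1}=0$ for $h>r$, and let the tensors $a_{h2}\otimes\dots\otimes a_{hd}$ with $h>r$ include a basis. At this point of the fiber $\Phi_k$ is a submersion, so $2\ell_k(T_0)\le n_1\cdots n_d$.
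\end{proof}

For cubical formats of fixed order $d$, the largest admissible $k_0$ grows like $n^{d-1}/(16d^3)$. Thus, for large $n$, each generic learning coefficient is either given exactly by Theorem~\ref{thm:intro} or lies within a factor depending only on $d$ of $n^d$.

\begin{thebibliography}{DLWZ17}

\bibitem[AOP09]{AOP} H.~Abo, G.~Ottaviani and C.~Peterson, \emph{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 767--792.

\bibitem[Aoy24]{Aoy} M.~Aoyagi, \emph{Consideration on the learning efficiency of multiple-layered neural networks with linear units}, Neural Networks \textbf{172} (2024), 106132.

\bibitem[AW05]{AW} M.~Aoyagi and S.~Watanabe, \emph{Stochastic complexities of reduced rank regression in Bayesian estimation}, Neural Networks \textbf{18} (2005), 924--933.

\bibitem[DGK$^+$25]{FA} M.~Drton, E.~Gross, D.~Kosta, A.~Leykin, A.~McCormack, S.~Sullivant and D.~Windisch, \emph{Singular learning theory for factor analysis}, arXiv preprint, November 2025.

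\bibitem[DLWZ17]{DLWZ} M.~Drton, S.~Lin, L.~Weihs and P.~Zwiernik, \emph{Marginal likelihood and model selection for Gaussian latent tree and forest models}, Bernoulli \textbf{23} (2017), 1202--1232.

\bibitem[DP17]{DP} M.~Drton and M.~Plummer, \emph{A Bayesian information criterion for singular models}, J. R. Stat. Soc. Ser. B \textbf{79} (2017), 323--380.

\bibitem[GHS22]{GHS} I.~Glazer, Y.~I.~Hendel and S.~Sodin, \emph{Integrability of pushforward measures by analytic maps}, arXiv:2202.12446.

\bibitem[Gra26]{Gra} G.~Graziani, \emph{Learning coefficients at exceptional singularities of fully connected polynomial neural networks}, arXiv:2611.25863.

\bibitem[KB09]{KB} T.~G.~Kolda and B.~W.~Bader, \emph{Tensor decompositions and applications}, SIAM Rev. \textbf{51} (2009), 455--500.

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, 233--243.

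\bibitem[Lan75]{Lan} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[Lic85]{Lic} T.~Lickteig, \emph{Typical tensorial rank}, Linear Algebra Appl. \textbf{69} (1985), 95--120.

\bibitem[Lin17]{Lin} S.~Lin, \emph{Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals}, J. Algebr. Stat. \textbf{8} (2017), 22--55.

\bibitem[RG05]{RG} D.~Rusakov and D.~Geiger, \emph{Asymptotic model selection for naive Bayesian networks}, J. Mach. Learn. Res. \textbf{6} (2005), 1--35.

\bibitem[Sch78]{Sch} G.~Schwarz, \emph{Estimating the dimension of a model}, Ann. Statist. \textbf{6} (1978), 461--464.

\bibitem[Wat09]{Wat} S.~Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press, 2009.

\bibitem[YW23]{YW} N.~Yoshida and S.~Watanabe, \emph{Upper bound of real log canonical threshold of tensor decomposition and its application to Bayesian inference}, arXiv:2303.05731.

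\end{thebibliography}

\end{document}
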